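\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\E{\mathcal{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cH{\mathcal{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\p{\partial}
\newcommand\la{\lambda}
\newcommand\ep{\epsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Char}{Char}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zero curvature and integrability in any dimension]{Zero-curvature structures and dispersionless\\ integrability in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

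\begin{abstract}
Kruglikov and Makhmali proved that a PDE in dimension five, whose symbol is a compatible subconformal structure on a contact distribution, has a nondegenerate dispersionless Lax pair exactly when a certain curvature vanishes ``nontrivially'' on solutions. We prove such a criterion for all determined systems, with no condition on the dimension or on the characteristic variety.

When this variety is a quadric we also find all trivial cases: they are those in which a change of independent variables makes the geometry independent of the solution. In particular, a scalar second order PDE has a nondegenerate Lax pair if and only if its symbol is a zero-curvature structure of signature $(2,2)$ on solutions and the PDE is nowhere contact equivalent to a semilinear one. This sharpens the known criteria in dimensions four and five as well.

We obtain a master equation in every dimension $d\ge4$, with functional freedom $2(d-1)$ functions of $d-1$ variables, and we show that nonholonomic symbols of rank three admit no Lax pair with a moving plane.
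\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

A dispersionless Lax pair consists of two vector fields which depend on a spectral parameter and are in involution by virtue of a differential equation. Twistor theory relates such pairs to curvature conditions, the model case being self-duality \cite{Pe,MW}. Ferapontov and Kruglikov \cite{FK} found, for several classes of equations, that the relevant geometry is given by the symbol. Calderbank and Kruglikov \cite{CK} proved this for all systems in 3D and 4D whose characteristic variety is a nonsingular quadric.

In higher dimensions the quadric of an integrable system is singular, and the conformal structure lives on a distribution. Kruglikov and Makhmali \cite{KM} settled the case of a contact distribution in 5D. They deferred higher dimensions to later work, which to our knowledge has not appeared, and they posed the case of rank three as a problem.

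The criteria of \cite{CK,KM} also leave a question open in the dimensions they cover. They require the curvature to vanish \emph{nontrivially}, and this proviso refers to all ways of extending the geometry to non-solutions. It is needed because of equations such as the semilinear wave equation \cite{CK}, but the equations it excludes were not determined. In this paper we remove the restrictions on the dimension and on the symbol, and for quadrics we determine the excluded equations.

\subsection{Lax pairs and geometry on solutions}\label{S1.1}

Let $\E:F(j^ku)=0$ be a system of $N$ equations of order $k\ge1$ for $N$ functions on a manifold $M$ of dimension $d$. Its symbol $\sigma_F$ is an $N\times N$ matrix of forms of degree $k$ on $T^*M$. We assume that $\E$ is \emph{determined}, that is,
\[
P=\det\sigma_F
\]
is a nonzero polynomial at each point. Its zeros form the \emph{characteristic variety} $\Char(\E)$. We call this variety a \emph{quadric} if $P$ is a nonzero multiple of a power of a quadratic form $Q=Q^{ij}\p_i\p_j$.

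The coefficients of all objects below are smooth functions of a finite jet of $u$, and vector fields act on them by total derivatives $D_i$. A relation holds \emph{on shell} if it holds on the infinite prolongation $\E_\infty$; for analytic data this means on every solution. It holds \emph{off shell} if it holds for all nearby jets. Objects that agree on shell are \emph{$\E$-equivalent}.

\begin{definition}\label{Dlp}
A \emph{congruence} is a family of rank 2 distributions $\Pi=\langle X,Y\rangle$ on $M$, depending on a parameter $\la$ in an interval $I$. It is \emph{nondegenerate} if $X\wedge Y\wedge X_\la\wedge Y_\la\ne0$, and \emph{characteristic} if $P$ vanishes on $\Ann\Pi$ on shell. A \emph{pair} is a lift
\[
\hat\Pi=\langle\hat X,\hat Y\rangle,\qquad \hat X=X+m\,\p_\la,\quad\hat Y=Y+n\,\p_\la
\]
of a congruence, and it is nondegenerate if $\Pi$ is. It is \emph{trivial} near a point of $\E_\infty\times I$ if it is $\E$-equivalent there to a pair which is involutive off shell. A \emph{dispersionless Lax pair} (dLp) is a pair which is involutive on shell and nowhere trivial.
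\end{definition}

In Section \ref{S2} we attach to a nondegenerate congruence a lift, the \emph{standard pair}, together with a \emph{torsion} $\Theta$ and a \emph{curvature} $W$. The \emph{zero-curvature condition} is $\Theta=W=0$.

By a \emph{subconformal structure} we mean the conformal class of a symmetric bivector $Q$ of rank 4 and signature $(2,2)$. Its inverse is a conformal metric on the image $\Delta\subset TM$ of $Q$. The null planes in $\Delta$ form two families. An orientation selects one of them, the \emph{$\alpha$-planes}, and they form a nondegenerate congruence. When the structure comes from $\Char(\E)$ we denote it by $c_\E$.

For $d=4$ there is no torsion and $W$ is one half of the Weyl tensor. For contact $\Delta$ in 5D, the condition $\Theta=0$ is the compatibility assumed in \cite{KM}, and $W$ is the curvature studied there. The known results are as follows.

\begin{theorem}[\cite{CK,KM}]\label{Th0}
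Let $\Char(\E)$ be a quadric of rank 4 and signature $(2,2)$. Suppose that $d=4$, or that $d=5$, $\Delta$ is contact and $\Theta=0$. Then $\E$ has a nondegenerate dLp if and only if $W=0$ holds nontrivially on solutions.
\end{theorem}

\subsection{An example in every dimension}\label{S1.2}

Take coordinates $x,y,t^1,\dots,t^{d-2}$ with $d\ge5$, and write $p=t^1$, $q=t^2$, $\p_a=\p_{t^a}$. Let $(\pi^{ab})$ be a constant skew matrix of size $d-2$ whose rows with $a\ge3$ are linearly independent; such matrices exist for every $d$. Consider
\begin{equation}\label{ex}
u_{xq}-u_{yp}+\pi^{ab}u_{aq}u_{bp}=0 .
\end{equation}
This family contains the 6D heavenly equation of \cite{Ta,PP}. The symbol is $A\cdot\p_q-B\cdot\p_p$, where $A=\p_x+\pi^{ab}u_{bp}\p_a$ and $B=\p_y+\pi^{ab}u_{bq}\p_a$. The distribution $\Delta=\langle A,B,\p_p,\p_q\rangle$ has corank $d-4$ and is generically bracket generating, so Theorem \ref{Th0} does not apply for $d>5$, even leafwise. Nevertheless the $\alpha$-planes $\langle A-\la\p_p,\,B-\la\p_q\rangle$ form a dLp. These claims are checked in Section \ref{S4.1}.

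\subsection{Main results}\label{S1.3}

A \emph{ruling} of $\Char(\E)$ is a nondegenerate characteristic congruence depending only on $j^ku$ and $\la$. We say that the zero-curvature condition holds \emph{nontrivially} for a congruence if it holds on shell, but the congruence is nowhere $\E$-equivalent to one for which it holds off shell. The same definition applies to subconformal structures.

\begin{theorem}\label{Th1}
Let $\E$ be any determined system of order $k$, in any dimension. After a change of the spectral parameter, every nondegenerate dLp is locally $\E$-equivalent to the standard pair of a ruling, and so to a pair of order at most $k+1$. The system has a nondegenerate dLp if and only if the zero-curvature condition holds nontrivially for some ruling of $\Char(\E)$.
\end{theorem}

Our central result replaces nontriviality by a property of the geometry on solutions alone.

\begin{definition}\label{Dfr}
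The structure $c_\E$ is \emph{frozen} near a point of $\E_\infty$ if there are functions $z^1,\dots,z^d$ and $\rho\ne0$ near this point such that $\det(D_iz^j)\ne0$ and
\begin{equation}\label{frozen}
Q^{ab}\,D_az^i\,D_bz^j=\rho\,g^{ij}(z^1,\dots,z^d)
\end{equation}
for some functions $g^{ij}$ of $d$ variables.
\end{definition}

In other words, in the independent variables $z$ all solutions carry the same structure.

\begin{theorem}\label{Th2}
Let $\E$ be a determined system, in any dimension, whose characteristic variety is a quadric $Q$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\E$ has a nondegenerate dLp.
\item[(ii)] $Q$ has rank 4 and signature $(2,2)$, and for some orientation the zero-curvature condition holds nontrivially for $c_\E$.
\item[(iii)] $Q$ has rank 4 and signature $(2,2)$, for some orientation $c_\E$ has zero curvature on shell, and $c_\E$ is nowhere frozen.
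\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) extends Theorem \ref{Th0} to all $d$ and all $\Delta$. The equivalence with (iii) is new also for $d=4,5$. Lemma \ref{Ltest} gives an algebraic test which shows that a given structure is not frozen. For scalar equations the frozen case can be described completely.

\begin{theorem}\label{Th3}
A scalar second order PDE with nonzero symbol, in any dimension, has a nondegenerate dLp if and only if
\begin{itemize}
\item on shell, its symbol is a subconformal structure of zero curvature for some orientation, and
\item it is nowhere locally contact equivalent to a semilinear equation $g^{ij}(x)u_{ij}=f(x,u,\p u)$.
\end{itemize}
\end{theorem}

So the semilinear examples noticed in \cite{CK} are the only type of exception. The closest earlier results known to us are the description of linearizable equations by conformal flatness, for special classes in 3D \cite{FK}, and the Monge--Amp\`ere property of half-flat equations in 4D \cite{BFKN}.

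Next we describe all zero-curvature subconformal structures. In the coordinates of Section \ref{S1.2}, now with $d\ge4$, and for functions $u^0,u^1,\dots,u^{d-2}$, put
\begin{equation}\label{AB}
A=\p_x+\sum_{a\ge1}u^a_p\,\p_a,\qquad B=\p_y+\sum_{a\ge1}u^a_q\,\p_a,\qquad \Box f=A(f_q)-B(f_p).
\end{equation}

\begin{theorem}\label{Th4}
An oriented subconformal structure in dimension $d\ge4$ has zero curvature if and only if it is locally of the form $[A\cdot\p_q-B\cdot\p_p]$, with $\alpha$-planes $\langle A-\la\p_p,B-\la\p_q\rangle$, for a solution of
\begin{equation}\label{master}
\Box u^0=0,\qquad\Box u^1=-u^0_q,\qquad\Box u^2=u^0_p,\qquad\Box u^a=0\quad(a\ge3).
\end{equation}
This system is determined and has the nondegenerate dLp
\begin{equation}\label{masterLax}
\hat X=A-\la\p_p+u^0_p\,\p_\la,\qquad\hat Y=B-\la\p_q+u^0_q\,\p_\la .
\end{equation}
Its analytic solutions depend on $2(d-1)$ functions of $d-1$ variables, while the presentations of a fixed structure in this form are determined by finitely many functions of $d-2$ variables.
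\end{theorem}

In this sense the local moduli are $2(d-1)$ functions of $d-1$ variables. For $d=4$ and $d=5$ this gives the counts of \cite{DFK} and \cite{KM}. System \eqref{master} itself is known: it is the commutativity condition for two of the lowest flows in Bogdanov's hierarchy \cite{B}, see also \cite{BDM,MS}. What we add is its universality, which for $d=4$ amounts to a theorem of \cite{DFK}.

Finally, \cite[\S5]{KM} anticipates a zero-curvature criterion for symbols of rank 3 in 5D, where $\Delta$ has growth $(3,5)$ and its radical has growth $(2,3,5)$. Proposition \ref{Prank3} shows that such equations have no dLp at all.

\begin{remark}
The notion of triviality in Definition \ref{Dlp} is that of \cite[\S1.3]{KM}. For systems, \cite{CK} and \cite[\S3.1]{KM} also ask that the Frobenius condition follow from no proper subsystem. By \eqref{comm} below, the Frobenius condition of the standard pair coincides off shell with $\Theta=W=0$, so this extra demand means the same for both. Statement (iii) of Theorem \ref{Th2} makes no claim about it.
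\end{remark}

\smallskip
{\bf Structure of the paper.}
Section \ref{S2} defines the torsion and the curvature. Section \ref{S3} characterizes trivial pairs by their first integrals and then proves Theorems \ref{Th1}--\ref{Th4}. Section \ref{S4} treats equation \eqref{ex} and symbols of rank three. Section \ref{S5} lists what remains open.

\smallskip
{\bf Conventions.}
Everything is real, smooth and local. We work on a sufficiently small connected open subset of $\E_\infty$, and ``nowhere'' refers to that subset. Vectors are regarded as linear forms on covectors, and their products are symmetric. Repeated indices are summed.

\section{Geometry of congruences and subconformal structures}\label{S2}

The computations of this section apply both on a manifold and, with total derivatives, on or off shell.

\subsection{Torsion and curvature}\label{S2.1}

Let $\Pi=\langle X,Y\rangle$ be nondegenerate. Choose a complement to $\langle X,Y,X_\la,Y_\la\rangle$ and decompose
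\begin{equation}\label{dec}
[X,Y]=aX+bY+nX_\la-mY_\la+\Theta,
\end{equation}
where $\Theta$ lies in the complement and the bracket is taken at fixed $\la$. The \emph{standard pair} is the lift with these $m,n$. It satisfies
\begin{equation}\label{comm}
[\hat X,\hat Y]=a\hat X+b\hat Y+\Theta+W\p_\la,\qquad W=\hat X(n)-\hat Y(m)-am-bn.
\end{equation}
For $d=4$ this is the normal lift of \cite{CK}, which goes back to Cartan; see also \cite{FrK} for its use on ruled cone structures in 4D.

\begin{lemma}\label{Llift}
A nondegenerate congruence has an involutive lift if and only if $\Theta=W=0$. This lift is then the standard pair.
\end{lemma}

\begin{proof}
For a lift with coefficients $m',n'$, the commutator of the generators projects to
\[
aX+bY+(n-n')X_\la-(m-m')Y_\la+\Theta .
\]
This lies in $\Pi$ only if $m'=m$, $n'=n$ and $\Theta=0$. The claim now follows from \eqref{comm}.
\end{proof}

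Hence the zero-curvature condition does not depend on the generators, the complement or the parameter $\la$. When it holds, neither does the standard pair.

\subsection{Characteristic planes of a quadric}\label{S2.2}

An oriented subconformal structure has a local frame of $\Delta$ in which $Q$ is proportional to $X_0Y_1-X_1Y_0$ and the $\alpha$-planes are spanned by
\begin{equation}\label{pencil}
X=X_0+\la X_1,\qquad Y=Y_0+\la Y_1 .
\end{equation}
Here $\la$ can be any projective coordinate on the line of $\alpha$-planes. We take the complement to $\Delta$ independent of $\la$. The frame $X,Y,X_1,Y_1$ is related to $X_0,Y_0,X_1,Y_1$ by a unipotent polynomial matrix. Therefore $\Theta,m,n,W$ are \emph{polynomial} in $\la$.

Distinct $\alpha$-planes meet only in zero, and \emph{three of them determine $[Q]$}. Indeed, we may place them at $\la=0,\infty,1$. A quadratic form vanishing on the annihilators of the first two is a combination of $X_0X_1$, $X_0Y_1$, $Y_0X_1$, $Y_0Y_1$. The third plane leaves only multiples of $X_0Y_1-X_1Y_0$.

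\begin{lemma}\label{Lquad}
Let $Q\ne0$ be a symmetric bivector at a point, with image $\Delta$. Let $\Pi(\la)$, $\la\in I$, be a smooth family of planes such that $Q$ vanishes on $\Ann\Pi(\la)$. If $\operatorname{rank}Q\ge3$, then $\Pi(\la)\subset\Delta$. If the family is nondegenerate, then $Q$ has rank 4 and signature $(2,2)$, and the family is an immersion of $I$ into one of the two lines of null planes.
\end{lemma}

\begin{proof}
If $\Pi\not\subset\Delta$, take $\theta\in\Ann\Delta$ outside $\Ann\Pi$. Then $Q$ vanishes on the hyperplane $\Ann\Pi+\langle\theta\rangle$, so its rank is at most 2.

Now let the family be nondegenerate. Rank 3 is impossible, since $X,Y,X_\la,Y_\la$ would all lie in $\Delta$. If the rank is at most 2, then $Q$ is a product of two complex vectors, and for each $\la$ one of them lies in $\Pi(\la)\otimes\CC$. On some subinterval a fixed factor equals $aX+bY$ with $(a,b)\neq0$. Differentiating in $\la$ contradicts nondegeneracy.

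So the rank is at least 4. The hypothesis means that $Q=XZ+YZ'$ for some vectors $Z,Z'$. Thus $X,Y,Z,Z'$ is a basis of $\Delta$, the signature is $(2,2)$ and $\Pi$ is null. Nondegeneracy makes the family an immersion.
\end{proof}

\section{Proof of the main results}\label{S3}

\subsection{Jets, contact forms and symbols}\label{S3.1}

We use the standard formalism of \cite{KV}. After a linear change of coordinates $P(dx^1)\ne0$, and $\E$ can be solved for $\p_1^ku$. Then the $x^i$ and the derivatives $u^j_{\mathbf i}$ with multi-index $\mathbf i=(i_1,\dots,i_d)$, $i_1<k$, are coordinates on $\E_\infty$. The Cartan distribution $\cC=\langle D_1,\dots,D_d\rangle$ is identified with the pull-back of $TM$. On $\E_\infty\times I$ we put $\hat\cC=\cC\oplus\langle\p_\la\rangle$. The vertical differential of a function is
\[
d_Vf=df-(D_if)\,dx^i-f_\la\,d\la .
\]
It commutes with the Lie derivatives along $D_i$ and $\p_\la$.

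Let $\cK_r$ be the span of the contact forms $d_Vu^j_{\mathbf i}$ with $|\mathbf i|\le r$; those with $i_1<k$ form a basis. Put
\[
\cK_{-1}=0,\qquad \cK=\bigcup\cK_r,\qquad \cM_r=\cK_r/\cK_{r-1},\qquad\cM=\bigoplus_{r\ge0}\cM_r .
\]
We use the same notation on $\E_\infty\times I$. For a section $\hat Z$ of $\hat\cC$ projecting to $Z\in\cC$, the Lie derivative $L_{\hat Z}$ maps $\cK_r$ to $\cK_{r+1}$. The induced map $\cM_r\to\cM_{r+1}$ is tensorial and depends only on $Z$.

In this way the fibre of $\cM$ at a point becomes a graded module over the symmetric algebra $S$ of the fibre of $\cC$, and
\[
\cM=S^N/S^N\sigma_F ,
\]
where elements of $S^N$ are rows. Indeed, $d_VF=0$ and its prolongations give a surjection from the right side to the left. By division, the monomials with $i_1<k$ span the right side, and they map to a basis.

\begin{lemma}\label{Lalg}
At every point the following hold.
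\begin{enumerate}
\item[(a)] A nonzero complex linear form $Z$ which does not divide $P$ acts injectively on $\cM\otimes\CC$.
\item[(b)] Let $X,Y$ be independent linear forms with $P\notin(X,Y)$. If $f,g\in\cM_r$ and $Xg=Yf$, then $f=Xs$ and $g=Ys$ for a unique $s\in\cM_{r-1}$, where $\cM_{-1}=0$.
\item[(c)] Let $P$ have no complex linear factor, and let $Z_0,Z_1$ be independent linear forms. If $s:I\to\cM_r$ and $(Z_0+\la Z_1)s(\la)$ is a polynomial in $\la$ of degree at most $j$, then $s$ is a polynomial of degree at most $j-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Zf=h\sigma_F$ in $S^N\otimes\CC$. The quotient ring by $(Z)$ is a domain in which $P\ne0$. So $h=Zh'$ and $f=h'\sigma_F$.

(b) Lift $f,g$ to $S^N$, so that $Xg-Yf=h\sigma_F$. Since $P\ne0$ in the domain $S/(X,Y)$, we have $h=Xh_2-Yh_1$. Then $X(g-h_2\sigma_F)=Y(f-h_1\sigma_F)$ in $S^N$, and unique factorization gives $s$. Uniqueness follows from (a).

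(c) By (a), the matrix of $Z_0+\la Z_1:\cM_r\to\cM_{r+1}$ is injective for every $\la\in\CC$. Its maximal minors therefore generate the unit ideal of $\RR[\la]$, and it has a polynomial left inverse. So $s$ is a polynomial. The bound on the degree holds because $Z_1$ is injective.
\end{proof}

On the whole jet space $J^\infty$ the corresponding module is $S^N$. There the conclusions of (a) and (b) hold for all $Z\neq0$ and all independent $X,Y$.

\subsection{Trivial pairs}\label{S3.2}

The last assertion of the next proposition is the characteristic property of \cite[Theorem 1]{CK}. We reprove it because we need the first integrals as well. Lowering the order by means of symbols is the method of \cite{CK}; for matrix Lax pairs compare \cite{Mar}.

\begin{proposition}\label{Ptriv}
Let $\hat\Pi$ be involutive on shell. It is trivial near a point of $\E_\infty\times I$ if and only if there are functions $\psi^0,\dots,\psi^{d-2}$ near this point such that
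\begin{equation}\label{ints}
\hat\Pi=\hat\cC\cap\ker d\psi^0\cap\dots\cap\ker d\psi^{d-2}.
\end{equation}
Such functions exist near any point where $P$ does not vanish on $\Ann\Pi$. In particular, the congruence of every dLp is characteristic.
\end{proposition}

\begin{proof}
Suppose first that $P\notin(X,Y)$ at the given point, and hence near it. We construct the functions $\psi^a$ in two steps. Choose two of the coordinates, say $x^i,x^j$, whose differentials are independent on $\Pi$. Take the generators $\hat X,\hat Y$ dual to $dx^i,dx^j$. By involutivity $[\hat X,\hat Y]=0$.

\emph{Step 1: an invariant complement to $\cK$.}
The module $\Ann\hat\Pi$ of 1-forms on $\E_\infty\times I$ contains $\cK$ with corank $d-1$. Let $\eta$ be a column of $d-1$ forms spanning a complement. Since $L_{\hat X}$ and $L_{\hat Y}$ preserve $\Ann\hat\Pi$, there are matrices of functions $\Gamma_X,\Gamma_Y$ such that the operators $\nabla_X=L_{\hat X}-\Gamma_X$ and $\nabla_Y=L_{\hat Y}-\Gamma_Y$ send $\eta$ to columns of contact forms
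\[
\phi=\nabla_X\eta,\qquad\chi=\nabla_Y\eta .
\]
The commutator $[\nabla_X,\nabla_Y]$ is multiplication by a matrix $R$, and $R\eta=\nabla_X\chi-\nabla_Y\phi$ has entries in $\cK$. Hence $R=0$ and $\nabla_X\chi=\nabla_Y\phi$.

Let $\phi,\chi$ have entries in $\cK_r$, $r\ge0$. Their classes in $\cM_r$ satisfy $X\bar\chi=Y\bar\phi$. By Lemma \ref{Lalg}(b), $\bar\phi=Xs$ and $\bar\chi=Ys$ for a column $s$ in $\cM_{r-1}$. It is smooth, because $X$ is an injective bundle map. Subtracting a representative of $s$ from $\eta$ moves $\phi,\chi$ into $\cK_{r-1}$. After finitely many steps we reach
\begin{equation}\label{inv}
L_{\hat X}\eta=\Gamma_X\eta,\qquad L_{\hat Y}\eta=\Gamma_Y\eta .
\end{equation}

\emph{Step 2: this complement is integrable.}
The forms $dx^i,dx^j$, the entries of $\eta$ and a basis of $\cK$ make up a coframe. By \eqref{inv}, the contractions of $d\eta$ with $\hat X$ and $\hat Y$ are combinations of the entries of $\eta$. So $d\eta\equiv\Omega$ modulo the algebraic ideal $(\eta)$, for a unique column $\Omega$ with entries in $\Lambda^2\cK$. The operator $L_{\hat X}$ preserves both $(\eta)$ and $\Lambda^2\cK$, and $L_{\hat X}d\eta=d(\Gamma_X\eta)\equiv\Gamma_Xd\eta$. Therefore $L_{\hat X}\Omega=\Gamma_X\Omega$.

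Suppose that $\Omega\ne0$, and filter $\cK\otimes\cK\supset\Lambda^2\cK$ by total order. The leading part of $\Omega$ has entries in $\bigoplus_{r'+r''=r}\cM_{r'}\otimes\cM_{r''}$ for some $r$, and it is killed by $X\otimes1+1\otimes X$. Its nonzero component with the largest $r'$ is then killed by $X\otimes1$. This contradicts Lemma \ref{Lalg}(a), so $\Omega=0$.

The forms $\eta$ involve finitely many coordinates. By the classical Frobenius theorem their span is generated by differentials $d\psi^0,\dots,d\psi^{d-2}$, and \eqref{ints} follows.

\emph{The equivalence.}
Given \eqref{ints}, extend the $\psi^a$ off shell in any way. The same formula then defines a pair near the point, and it is involutive because $\hat\cC$ is. So $\hat\Pi$ is trivial. Conversely, let $\hat\Pi$ have an extension which is involutive off shell. Steps 1 and 2 use only the conclusions of Lemma \ref{Lalg}(a),(b), so they apply to this extension on $J^\infty\times I$. Restricting the resulting functions to $\E_\infty\times I$ gives \eqref{ints}.
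\end{proof}

\subsection{Rulings and standard pairs}\label{S3.3}

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $\hat\Pi$ be a nondegenerate dLp. By Proposition \ref{Ptriv}, $\Pi$ is characteristic. View it as a map from $\E_\infty\times I$ to the Grassmannian of planes in $\RR^d$. Some coordinate $h$ on the Grassmannian has $\p_\la h(\Pi)\ne0$. We take $h(\Pi)$ as the new spectral parameter, so that $h(\Pi)=\la$.

Consider a curve in $\E_\infty$, with parameter $t$, along which $j^ku$ is constant. Then $P$ is constant along it. Let $\theta^a(t,\la)$ be a basis of $\Ann\Pi$. The map $(t,\la,c)\mapsto c_a\theta^a(t,\la)$ between spaces of dimension $d$ takes values in $\{P=0\}$, so its Jacobian vanishes. This says that for each $\theta=c_a\theta^a$ the covectors $\theta_t,\theta_\la$ are dependent on $\Pi$. Equivalently,
\[
\theta(X_t)\,\theta(Y_\la)=\theta(Y_t)\,\theta(X_\la)\qquad\text{for all }\theta\in\Ann\Pi .
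\]
The vectors $X_\la,Y_\la$ are independent linear forms on $\Ann\Pi$. Hence $X_t\equiv\varkappa X_\la$ and $Y_t\equiv\varkappa Y_\la$ modulo $\Pi$ for some number $\varkappa$, that is, $\p_t\Pi=\varkappa\,\p_\la\Pi$. Applying $dh$ gives $\varkappa=0$.

So on shell $\Pi$ depends only on $j^ku$ and $\la$, and it is $\E$-equivalent to a ruling. By Lemma \ref{Llift}, $\hat\Pi$ agrees on shell with the standard pair of this ruling, which has order at most $k+1$ by \eqref{dec}.

Finally, Lemma \ref{Llift} on shell shows that the standard pair of a ruling is involutive exactly when $\Theta=W=0$. The same lemma off shell shows that it is trivial near a point exactly when the ruling is $\E$-equivalent there to a congruence with $\Theta=W=0$ off shell.
\end{proof}

\subsection{Frozen structures}\label{S3.4}

A trivial pair has first integrals which are local in $u$, but they may exist only for $\la$ in a small interval. The main step is to produce from them a change of variables which does not involve $\la$.

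\begin{proposition}\label{Pfrozen}
Let $\Char(\E)$ be a quadric defining a subconformal structure of zero curvature on shell. If the standard pair of the $\alpha$-planes is trivial near one point $(e,\la_0)$, then $c_\E$ is frozen near $e$.
\end{proposition}

\begin{proof}
We work on a product neighbourhood of $(e,\la_0)$, with the generators \eqref{pencil}. Let $\psi$ be the column of functions from \eqref{ints}. The matrix $(D_i\psi,\psi_\la)$ has rank $d-1$, so
\begin{equation}\label{dV}
d_V\psi=(D_i\psi)\,\xi^i+\psi_\la\,\kappa
\end{equation}
for some contact forms $\xi^i,\kappa$ depending on $\la$. Put $\xi=D_i\otimes\xi^i$. We may add to $\xi$ any section of $\Pi\otimes\cK$, provided we adjust $\kappa$.

\emph{Step 1: equations for $\xi$.}
Apply $d_V$ to $\hat X\psi=0$ and substitute \eqref{dV}. Use the identities $\hat XD_i\psi=[\hat X,D_i]\psi$ and $\hat X\psi_\la=[\hat X,\p_\la]\psi$. The result is that the $\hat\cC$-valued contact form
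\[
D_i\otimes(d_VX^i+L_{\hat X}\xi^i)+\p_\la\otimes(d_Vm+L_{\hat X}\kappa)+[\hat X,D_i]\otimes\xi^i+[\hat X,\p_\la]\otimes\kappa
\]
annihilates $\psi$. By \eqref{ints} it takes values in $\hat\Pi$. We project to $\cC$, and do the same for $\hat Y$. Modulo $\Pi\otimes\cK$ we obtain
\begin{equation}\label{xi}
d_VX+L_X\xi+m\,\p_\la\xi\equiv X_1\otimes\kappa,\qquad
d_VY+L_Y\xi+n\,\p_\la\xi\equiv Y_1\otimes\kappa .
\end{equation}
Here $d_VX=D_i\otimes d_VX^i$, and $L_X\xi=[X,D_i]\otimes\xi^i+D_i\otimes L_X\xi^i$ is computed at fixed $\la$.

\emph{Step 2: $\xi$ can be chosen independent of $\la$.}
Suppose that $\xi=\xi'+\xi''$, where $\xi'$ does not depend on $\la$ and $\xi''\in\cC\otimes\cK_r$, $r\geq0$. At the start this holds with $\xi'=0$ and $r$ large. We show how to lower $r$ by one. Let $s\in\cC\otimes\cM_r$ be the class of $\xi''$.

Complete $X_0,X_1,Y_0,Y_1$ to a frame of $\cC$ independent of $\la$, and let $\zeta^0,\zeta^1,\theta^0,\theta^1,\varpi^1,\dots,\varpi^{d-4}$ be the dual coframe. Then $\Ann\Pi$ is spanned by
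\[
\zeta=\zeta^1-\la\zeta^0,\qquad\theta=\theta^1-\la\theta^0,\qquad\varpi^1,\dots,\varpi^{d-4}.
\]
Moreover $\theta$ and $\varpi^a$ kill $X_1$, and $\zeta$ kills $Y_1$. Contract the first relation in \eqref{xi} with $\theta$ and with $\varpi^a$, and the second with $\zeta$. This eliminates $\kappa$. Since $\p_\la\xi\in\cC\otimes\cK_r$, in $\cK/\cK_r$ we get
\begin{gather*}
X\cdot\theta(s)=-\theta(d_VX+L_X\xi'),\qquad X\cdot\varpi^a(s)=-\varpi^a(d_VX+L_X\xi'),\\
Y\cdot\zeta(s)=-\zeta(d_VY+L_Y\xi').
\end{gather*}
The expressions $d_VX+L_X\xi'$ and $d_VY+L_Y\xi'$ are affine in $\la$. So the left sides are $\cM_{r+1}$-valued polynomials in $\la$, of degrees at most $2$, $1$ and $2$ respectively.

A quadric of rank 4 is irreducible over $\CC$, so Lemma \ref{Lalg}(c) applies. It shows that $\theta(s)$ and $\zeta(s)$ are affine in $\la$, and that the $\varpi^a(s)$ do not depend on $\la$. Their coefficients define a unique section $s'$ of $\cC\otimes\cM_r$, independent of $\la$, such that
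\[
\theta(s')=\theta(s),\qquad\zeta(s')=\zeta(s),\qquad\varpi^a(s')=\varpi^a(s).
\]
Thus $s-s'\in\Pi\otimes\cM_r$. Move a $\la$-independent representative of $s'$ from $\xi''$ to $\xi'$, and subtract from $\xi$ a representative of $s-s'$ in $\Pi\otimes\cK_r$. The new $\xi''$ lies in $\cC\otimes\cK_{r-1}$. By induction we reach $\xi''=0$.

\emph{Step 3: the new variables.}
The forms $\vartheta^i=dx^i+\xi^i$ now live on $\E_\infty$. Their span $\cH$ has rank $d$ and restricts isomorphically onto $\cC^*$. Equation \eqref{dV} becomes
\begin{equation}\label{dpsi}
d\psi=(D_i\psi)\,\vartheta^i+\psi_\la\,(d\la+\kappa).
\end{equation}
Since $\p_\la\notin\hat\Pi$, we may assume $\psi^0_\la\ne0$. For $\mu$ near $\psi^0(e,\la_0)$, the level set $\psi^0=\mu$ is a graph $\la=\la_\mu$ over a neighbourhood of $e$. Let $\varphi^a_\mu$, $1\le a\le d-2$, be the restriction of $\psi^a$ to this graph, viewed as a function on $\E_\infty$.

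On the graph $d\psi^0=0$, so \eqref{dpsi} gives first $d\la+\kappa\in\cH$ and then $d\varphi^a_\mu\in\cH$. By \eqref{ints}, the restrictions of the $d\varphi^a_\mu$ to $\cC$ form a basis of $\Ann\Pi(\la_\mu)$.

Fix three values of $\mu$. They give three distinct $\alpha$-planes at each point. Two such planes meet only in zero, so the forms $d\varphi^a_\mu$ span $\cH$. Choose $z^1,\dots,z^d$ among the $\varphi^a_\mu$ so that $\cH=\langle dz^1,\dots,dz^d\rangle$. Then $\det(D_iz^j)\ne0$, and every $\varphi^a_\mu$ is locally a function of $z$. Hence, in the frame of $\cC$ dual to the $dz^j$, the three planes depend only on $z$. They determine $[Q]$, and \eqref{frozen} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $\hat\Pi$ be a nondegenerate dLp. By Proposition \ref{Ptriv} and Lemma \ref{Lquad}, $Q$ has rank 4 and signature $(2,2)$. For a suitable orientation and spectral parameter, $\Pi$ is on shell an open part of the congruence \eqref{pencil}. By Lemma \ref{Llift}, $\hat\Pi$ is the standard pair there, and over each point $\Theta$ and $W$ vanish on an interval of values of $\la$. Being polynomials, they vanish for all $\la$.

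So each of (i)--(iii) implies zero curvature on shell, which we now assume. It remains to show that the following are equivalent at each point $e\in\E_\infty$:
\begin{enumerate}
\item[(1)] the standard pair is trivial near $(e,\la)$ for some $\la$;
\item[(2)] $c_\E$ is frozen near $e$;
\item[(3)] near $e$, $c_\E$ is $\E$-equivalent to a structure of zero curvature off shell;
\item[(4)] the standard pair is trivial near $(e,\la)$ for all $\la$.
\end{enumerate}
Proposition \ref{Pfrozen} gives (1)$\Rightarrow$(2), Lemma \ref{Llift} gives (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1) is clear.

Assume (2). The map $z$ is a submersion which is an isomorphism on each Cartan plane. So vector fields on $\RR^d$ lift uniquely to sections of $\cC$, and the lift preserves brackets. By \eqref{frozen}, a frame \eqref{pencil} for $[g^{ij}]$ lifts to such a frame for $c_\E$. Hence $\Theta$ and $W$ for $c_\E$ are the lifts of those for $[g^{ij}]$, and $[g^{ij}]$ has zero curvature near $z(e)$. Now extend $z$ off shell and lift $[g^{ij}]$ in the same way. This gives (3).
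\end{proof}

\subsection{Scalar equations of second order}\label{S3.5}

Let $Q$ have rank 4 and signature $(2,2)$. Choose $r\ge1$ such that $d_VQ^{ij}\in\cK_r$. For a covector $\eta$ at a point, put $\eta^\sharp=Q(\eta,\cdot)\in\cC$, and let $\gamma(\eta)\in\cM_r$ be the class of $\eta_i\eta_j\,d_VQ^{ij}$.

\begin{lemma}\label{Ltest}
Suppose that \eqref{frozen} holds, and write $d_Vz^j=(D_iz^j)\,\xi^i$. Then $\xi^i\in\cK_{r-1}$, and the classes $s^i\in\cM_{r-1}$ of these forms satisfy
\begin{equation}\label{test}
\gamma(\eta)=-2\,\eta^\sharp\cdot(\eta_is^i)\qquad\text{whenever }Q(\eta,\eta)=0 .
\end{equation}
In particular, $c_\E$ is not frozen near a point at which $\gamma(\eta)\notin\eta^\sharp\cdot\cM_{r-1}$ for some null $\eta$.
\end{lemma}

\begin{proof}
Fix a point $e$ and a null covector $\eta$ at $e$. Choose constants $c_j$ such that $f=c_jz^j$ has $D_if=\eta_i$ at $e$. By \eqref{frozen}, $Q^{ij}D_if\,D_jf=\rho\,G(z)$ for a function $G$ vanishing at $z(e)$. Applying $d_V$, at $e$ we get
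\[
\eta_i\eta_j\,d_VQ^{ij}+2\,Q^{ij}\eta_i\,L_{D_j}d_Vf=\rho\,\frac{\p G}{\p z^j}\,d_Vz^j .
\]
Suppose that all $\xi^i$ lie in $\cK_l$ with $l\ge r$, and let $\bar\xi^i\in\cM_l$ be their classes. Modulo $\cK_l$ the identity reads $\eta^\sharp\cdot(\eta_i\bar\xi^i)=0$. By Lemma \ref{Lalg}(a), $\eta_i\bar\xi^i=0$ if $\eta^\sharp\ne0$. Null covectors with $\eta^\sharp\ne0$ span $\cC^*$, and $e$ is arbitrary, so $\xi^i\in\cK_{l-1}$. Hence $\xi^i\in\cK_{r-1}$, and the identity modulo $\cK_{r-1}$ is \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Here $Q=\sigma_F$ and $\cM=S/(Q)$. By Theorem \ref{Th2} we may assume that $Q$ has rank 4 and signature $(2,2)$. We must show that $c_\E$ is frozen near a point exactly when $\E$ is contact equivalent there to a semilinear equation.

Contact transformations preserve $\cC$ and each $\cK_r$, hence the annihilator $(Q)$ of $\cM$. So if $\E$ becomes semilinear, the new independent variables satisfy \eqref{frozen}.

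Conversely, assume \eqref{frozen} and apply Lemma \ref{Ltest} with $r=2$. Put $\omega=d_Vu$ and $\omega_i=d_Vu_i$. Since $\xi^i\in\cK_1$, the $z^j$ are locally functions on $J^1$, and
\[
dz^j\equiv(D_iz^j)\,(dx^i+b^{il}\omega_l)\pmod\omega
\]
for some $b^{il}$. Elements of $\cM_2$ can be evaluated on a null covector $\theta$, and \eqref{test} gives
\[
F''(\eta^2,\theta^2)=-2\,Q(\eta,\theta)\,b^{il}\eta_i\theta_l .
\]
Here $F''$ is the Hessian of $F$ with respect to the second derivatives of $u$, and $\eta^2=(\eta_i\eta_j)$. The left side is symmetric in $\eta$ and $\theta$. So the skew part of $b$ vanishes on all null pairs with $Q(\eta,\theta)\ne0$. For a fixed null $\eta$ with $\eta^\sharp\ne0$, such $\theta$ span $\cC^*$, and these $\eta$ span $\cC^*$ too. Therefore $b^{il}=b^{li}$.

On the common kernel of $\omega,dz^1,\dots,dz^d$ in $TJ^1$ we have $dx^i=-b^{il}\omega_l$, and so
\[
d\omega=dx^i\wedge\omega_i=-b^{il}\,\omega_l\wedge\omega_i=0
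\]
there. Thus the Pfaffian system $\langle\omega,dz^1,\dots,dz^d\rangle$, of rank $d+1$, is integrable. Let $w$ be a first integral independent of $z$. Then $\omega$ is a nonzero multiple of $dw-w_j\,dz^j$ for some functions $w_j$. As $\omega$ is a contact form, $(z^j,w,w_j)$ are contact coordinates on $J^1$. This change of coordinates prolongs near the given point, because $\det(D_iz^j)\ne0$.

By \eqref{frozen}, the symbol of the transformed equation is proportional to $g^{ij}(z)$. So the function $g^{ij}(z)w_{ij}$ is locally constant on the fibres of the projection of this equation to $J^1$. Hence the equation is locally $g^{ij}(z)w_{ij}=f(z,w,\p w)$.
\end{proof}

\subsection{The master equation}\label{S3.6}

We take as coordinates the Taylor coefficients of twistor functions. This reads the series which define the hierarchy of \cite{B} in the opposite direction.

\begin{proof}[Proof of Theorem \ref{Th4}]
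For the fields \eqref{masterLax} a direct computation gives
\begin{equation}\label{mcomm}
[\hat X,\hat Y]=\sum_{a\ge1}(\Box u^a)\,\p_a+u^0_q\,\p_p-u^0_p\,\p_q+(\Box u^0)\,\p_\la .
\end{equation}
There are no components along $\p_x,\p_y$, so the pair is involutive exactly when \eqref{master} holds. By Lemma \ref{Llift} every solution gives a zero-curvature structure.

\emph{The normal form.}
Let a zero-curvature structure be given. Near a point of its bundle of $\alpha$-planes, choose independent first integrals $\ep,\psi^1,\dots,\psi^{d-2}$ of the standard pair, such that $\ep$ vanishes at the point and is a coordinate along the fibres. Expand
\[
\psi^a=\psi^a_0+\ep\,\psi^a_1+\ep^2\psi^a_2+O(\ep^3),
\]
with coefficients on $M$. The forms $d\psi^a_0$ are a basis of $\Ann\Pi$ at $\ep=0$. Differentiating $X\psi^a=Y\psi^a=0$ in $\ep$ gives $X\psi^a_1=-X_\ep\psi^a_0$ and $Y\psi^a_1=-Y_\ep\psi^a_0$ at $\ep=0$. By nondegeneracy two of the $d\psi^a_1$ are independent on $\Pi|_{\ep=0}$, say those with $a=1,2$. So
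\[
x=\psi^1_0,\quad y=\psi^2_0,\quad p=\psi^1_1,\quad q=\psi^2_1,\quad t^a=\psi^a_0\ \ (a\ge3)
\]
are coordinates on $M$, and $\Pi|_{\ep=0}=\langle\p_p,\p_q\rangle$. Put
\[
u^1=\psi^1_2,\qquad u^2=\psi^2_2,\qquad u^a=\psi^a_1\ \ (a\ge3).
\]
Each fibre has a unique projective coordinate $\nu$ with the same 2-jet as $\ep$ at $\ep=0$. Define $u^0$ by $\nu=\ep+u^0\ep^3+O(\ep^4)$.

By \eqref{pencil}, the $\alpha$-planes are $\langle\p_p-\nu A,\p_q-\nu B\rangle$ for some vector fields $A,B$ on $M$. The coefficients of $\ep$ and $\ep^2$ in $(\p_p-\nu A)\psi^a=0$, where the derivatives are taken at fixed $\ep$, give
\[
A\psi^a_0=\p_p\psi^a_1,\qquad A\psi^a_1=\p_p\psi^a_2 .
\]
The same holds for $B$ with $\p_q$. Hence $A$ and $B$ are given by \eqref{AB}.

Put $\la=1/\nu=\ep^{-1}-u^0\ep+O(\ep^2)$. The standard pair annihilates $\ep$. So its coefficient $m$ is the derivative of $\la$ along $A-\la\p_p$ at fixed $\ep$, which equals $u^0_p+O(\ep)$. Since $m$ is a polynomial in $\la$, it equals $u^0_p$. Likewise $n=u^0_q$. Thus the standard pair is \eqref{masterLax}, and \eqref{master} follows from \eqref{mcomm}.

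\emph{The count.}
The symbol of \eqref{master} is $Q=A\cdot\p_q-B\cdot\p_p$ times the identity matrix. By the Cauchy--Kovalevskaya theorem, analytic solutions correspond to Cauchy data on a non-characteristic hypersurface. These are $2(d-1)$ functions of $d-1$ variables.

The construction above uses only the hypersurface $\{\ep=0\}$ in the $(d-1)$-dimensional leaf space of the pair, and the 3-jets of $\ep,\psi^a$ along it. These data are finitely many functions of $d-2$ variables. We check that every presentation arises from the construction. Given a solution of \eqref{master}, put $\nu=1/\la$. The pair is spanned by
\[
\p_p-\nu A+\nu^3u^0_p\,\p_\nu,\qquad\p_q-\nu B+\nu^3u^0_q\,\p_\nu .
\]
These fields are tangent to $\{\nu=0\}$. They annihilate the functions
\[
\nu-\nu^3u^0,\qquad x+\nu p+\nu^2u^1,\qquad y+\nu q+\nu^2u^2,\qquad t^a+\nu u^a\ \ (a\ge3)
\]
modulo $\nu^4$, $\nu^3$, $\nu^3$ and $\nu^2$ respectively. Let $\ep,\psi^1,\psi^2,\psi^a$ be the first integrals which coincide with these functions on a transversal $\{p,q=\mathrm{const}\}$. Integration along the leaves shows that they agree with them everywhere, to the same orders. The construction applied to these integrals returns the given coordinates and the given solution.

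\emph{Nontriviality.}
We apply Lemma \ref{Ltest} with $r=1$. The system has order two, so $\cM_1=\cC\otimes\cM_0$, and
\[
\gamma(\eta)=(\eta_qD_p-\eta_pD_q)\otimes\sum_{a\ge1}\eta_a\,d_Vu^a .
\]
Take a null $\eta$ with $\eta_q\ne0$. Both factors are nonzero, and the first has no component along $D_x$. The component of $\eta^\sharp$ along $D_x$ is $\eta_q/2$, so $\gamma(\eta)\notin\eta^\sharp\otimes\cM_0$. Thus the structure is nowhere frozen, and \eqref{masterLax} is a dLp by Proposition \ref{Pfrozen}.
\end{proof}

\section{Nonholonomic symbols of rank four and three}\label{S4}

\subsection{The example revisited}\label{S4.1}

Let $F$ be the left side of \eqref{ex}, and put $u^0=0$, $u^a=\pi^{ab}u_b$. Then $\Box u^a=\pi^{ab}D_bF$. By \eqref{mcomm}, the pair of Section \ref{S1.2} is involutive on shell.

To see that it is nowhere trivial, use Lemma \ref{Ltest} with $r=2$. We have $\gamma(\eta)=Z\cdot Z'$ modulo $Q$, where
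\[
Z=\pi^{ab}\eta_aD_b,\qquad Z'=\eta_qD_p-\eta_pD_q\in\Delta .
\]
Choose the $\eta_a$ so that $\eta_q\ne0$ and $Z\notin\Delta$, and then choose $\eta_x$ to make $\eta$ null. A relation $ZZ'=\eta^\sharp Z''+cQ$, read modulo $S^2\Delta$, would make $Z'$ proportional to $\eta^\sharp$. Their components along $D_x$ exclude this. So $c_\E$ is nowhere frozen, and Proposition \ref{Pfrozen} applies.

Finally, iterated brackets of $\p_p$ with $A$ give the vectors $\pi^{ab}(\p_p^{\,j}u_b)\,\p_a$, $j\ge2$. The prolongations of \eqref{ex} express the derivatives of $u_{xq}$ through derivatives of lower order in $x$, so the jets $\p_p^{\,j}u_b$ are unconstrained. By the assumption on $\pi$, these vectors generically span $TM/\Delta$.

\subsection{Symbols of rank three}\label{S4.2}

In 3D, integrable equations have symbols of rank 3, and their Lax planes move with $\la$ while remaining tangent to the null cone \cite{CK}. This has no nonholonomic analogue. Recall that for a distribution $\Delta$ of growth $(3,5)$, the \emph{radical} is the unique plane in $\Delta$ on which the Levi bracket $\Lambda^2\Delta\to TM/\Delta$ vanishes.

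\begin{proposition}\label{Prank3}
Let $\Char(\E)$ be a quadric of rank 3, and let the Levi bracket of $\Delta$ be nowhere zero on shell. Then the congruence of any dLp, degenerate or not, is on shell an involutive subdistribution of $\Delta$ independent of $\la$. In particular, if $\Delta$ has growth $(3,5)$ and its radical has growth $(2,3,5)$, then $\E$ has no dLp.
\end{proposition}

\begin{proof}
By Proposition \ref{Ptriv} and Lemma \ref{Lquad}, $\Pi\subset\Delta$, and so $X_\la,Y_\la\in\Delta$. Involutivity of $\hat\Pi$ gives $[X,Y]+mY_\la-nX_\la\in\Pi$. Hence the Levi bracket kills $\Lambda^2\Pi$ for every $\la$.

Under the isomorphism $\Lambda^2\Delta\cong\Delta^*\otimes\Lambda^3\Delta$, the line $\Lambda^2\Pi$ corresponds to the annihilator of $\Pi$ in $\Delta^*$. This is a point of the nonsingular conic $Q=0$. If $\Pi$ varied with $\la$ over some point, we would get three distinct points of the conic. They span $\Delta^*$, so the Levi bracket would vanish there.

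Thus $X,Y$ can be chosen independent of $\la$, and then $[X,Y]\in\Pi$. For growth $(3,5)$ the plane $\Pi$ must be the radical, which is not involutive if its growth is $(2,3,5)$.
\end{proof}

\section{Outlook}\label{S5}

Two questions are not settled here. The first concerns characteristic varieties of higher degree. Theorem \ref{Th1} and Proposition \ref{Ptriv} apply to them, but Step 2 in the proof of Proposition \ref{Pfrozen} uses the linearity of \eqref{pencil} in $\la$. We have no analogue of condition (iii) of Theorem \ref{Th2} for other rulings.

The second concerns degenerate congruences. For quadrics of rank 3, Proposition \ref{Prank3} reduces the study of moving planes to the case of involutive $\Delta$. One expects an Einstein--Weyl structure on the leaves. To prove this one would have to extend to such foliations the projective property of the lift, which is established in \cite{CK} for $d=3$.

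\end{document}
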